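# A short proof of the stable classification of subcritically fillable contact 5-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Geiges and van Koert proved that a subcritically Stein fillable contact 5-manifold is determined by its fundamental group, up to connected sums with the two $S^3$-bundles over $S^2$. We give a short proof that uses only general position and the basic rules of Weinstein handle attachment. It needs no open books, diagrams or Legendrian knot theory, and it quotes no $h$-principle. It also gives the number of summands explicitly.

## 1. Introduction

Contact structures are cooriented, and contactomorphisms preserve coorientations. A *domain* is a compact connected 6-dimensional Weinstein domain, for example a Stein domain. It is *subcritical* if its handles have index at most 2. We write $X\simeq X'$ if two domains are Weinstein homotopic after a diffeomorphism. Their boundaries are then contactomorphic by Gray's theorem, and their completions are symplectomorphic [CE, Prop. 11.8].

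Let $\Sigma_r$ be the Stein surface obtained from the 4-ball by attaching a handle along a Legendrian unknot with rotation number $r$. Put $S=\Sigma_0\times D^2$ and $T=\Sigma_1\times D^2$. In the notation of [DGvK],
$$\partial S=(S^2\times S^3,\xi_0),\qquad \partial T=(S^2\,\tilde\times\,S^3,\xi_1).$$
We use only that $S$ and $T$ are balls with one 2-handle, that $c_1(S)=0$, and that $c_1(T)$ generates $H^2(T)$ [Go, Prop. 2.3].

**Theorem A.** *Let $W,W'$ be subcritical domains whose contact boundaries $(M,\xi),(M',\xi')$ have isomorphic fundamental groups. Present $W$ as a ball with $n$ one-handles and $m$ two-handles, and $W'$ likewise with $n'$ and $m'$. Put $k=n+m'$ and $k'=n'+m$. Then*
$$W\,\natural\,kS\,\natural\,T\;\simeq\;W'\,\natural\,k'S\,\natural\,T .$$
*In particular,*
$$(M,\xi)\,\#\,k(S^2\times S^3,\xi_0)\,\#\,(S^2\tilde\times S^3,\xi_1)\;\cong\;(M',\xi')\,\#\,k'(S^2\times S^3,\xi_0)\,\#\,(S^2\tilde\times S^3,\xi_1).$$
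*Moreover $k-k'=\operatorname{rank}H_2(M')-\operatorname{rank}H_2(M)$.*

### Previous work

Apart from the values of $k$ and $k'$, this is the main theorem of Ding, Geiges and van Koert together with its corollary for fillings [DGvK, Thm. 5.3, Cor. 5.4]. Theirs is the only written proof I know for arbitrary fundamental groups. It passes to 4-dimensional Kirby diagrams by Cieliebak's splitting theorem, and derives moves on diagrams from Giroux's stabilisation of open books and Legendrian handle slides. It then realises each Tietze move by a diagram. Finally it compares diagrams using the theorems of Fuchs–Tabachnikov and Eliashberg–Fraser on Legendrian knots.

Remark 5.5 of [DGvK] suggests, without details, working in the 6-dimensional filling and invoking the $h$-principle for the attaching maps. For trivial and finite cyclic groups, Ding, Geiges and Zhang [DGZ] later obtained a classification without stabilisation, building on [BCS]. They use the Mazur–Wall theory of thickenings and the Cieliebak–Eliashberg uniqueness theorem for flexible Stein structures [CE, Thm. 15.14].

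### What is new

We work in the filling, as that remark proposes, but use none of the results just listed. The proof has two steps.

1. Framed isotropic knots that are homotopic in the frame bundle are isotopic (§2). To see this, cut them into two arcs, shrink the arcs, and drag the endpoints back into place.
2. One handlebody, read in two orders, gives both sides of Theorem A (§3).

The conclusion of step 1 is a known case of Gromov's $h$-principle [Gr]; the point here is its elementary proof. That proof adapts a device from smooth topology that goes back to Smale [Sm] and Cerf and underlies the light bulb trick; see [KT]. Step 2 uses the common enlargement of two presentations from the classical proof of Tietze's theorem.

Section 4, which is not needed for Theorem A, shows that the same argument decides exactly when the twisted summand can be omitted.

### Background

We use Darboux's theorem and the fact that contact vector fields can be cut off by cutting off their Hamiltonians [Ge, Ch. 2]. We also use the basic rules for Weinstein handles [We], [Ge, §6.2], [CE, Chs. 11–12], on which the original proof also rests.

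* **(H1) Ordering.** Up to $\simeq$, a domain is built from Weinstein handles, one for each critical point, in order of increasing index. Two consecutive handles can be interchanged if the attaching sphere of the second misses the belt sphere of the first.
* **(H2) Isotopy.** A handle is attached along an isotropic sphere with a trivialisation of its conformal symplectic normal bundle. Up to $\simeq$, the result is unchanged by an isotopy of these data, or by a deformation of the domain that carries them along.
* **(H3) Cancellation** [CE, Prop. 12.22]. Suppose the attaching sphere of a $(j+1)$-handle meets the belt sphere of a $j$-handle transversely in exactly one point. Then attaching this pair does not change the domain up to $\simeq$.

In particular, $\natural$ is well defined, $X\natural B^6\simeq X$, and one 0-handle always suffices.

Turned upside down, a subcritical domain $X$ is built on $\partial X$ with handles of index at least 4. So $\partial X\to X$ is an isomorphism on $\pi_1$, $\pi_2$ and $H_2$.

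## 2. Framed isotropic knots

Let $(N,\xi=\ker\alpha)$ be a connected contact 5-manifold without boundary, not necessarily compact. A *frame* at $x$ is a basis $(e_1,f_1,e_2,f_2)$ of $\xi_x$ that is symplectic for a positive multiple of $d\alpha$. The frames form a bundle $P=P(N)\to N$, written $p\mapsto\bar p$, whose fibre is homotopy equivalent to $U(2)$. Contactomorphisms act on $P$. A fibre has codimension 5, so paths and homotopies of paths in $P$ can be pushed off it by general position.

A *framed arc* or *framed knot* is a smooth path or loop in $P$ whose projection is an embedding with velocity a positive multiple of $e_1$. We disregard orientation-preserving reparametrisations. An *isotopy* is a smooth family of such curves. The projection is isotropic, and $(e_2,f_2)$ trivialises its conformal symplectic normal bundle $e_1^\perp/\langle e_1\rangle$. Every trivialisation arises this way, so 2-handles are attached along framed knots.

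**Proposition 1.** *Framed knots that are freely homotopic in $P$ are isotopic.*

We begin with two local remarks.

*Homogeneity.* Consider $\mathbb R^5$ with the form $dz+\sum(x_i\,dy_i-y_i\,dx_i)$. The Heisenberg translations, the linear symplectic maps and the dilations $(x,y,z)\mapsto(cx,cy,c^2z)$ generate a Lie group of contactomorphisms that is transitive on frames. Cutting off its vector fields in Darboux charts, we see that every tangent vector to $P$ at $p$ is induced by a contact vector field supported arbitrarily near $\bar p$.

*Graphs.* Given $p$, choose a Darboux chart centred at $\bar p$ with $\xi=\ker(dz-y_1dx_1-y_2dx_2)$ and $e_1=\partial_{x_1}$. An isotropic graph over the $x_1$-axis is given by three arbitrary functions $F=(z,x_2,y_2)$ of $x_1$, with
$$y_1=z'-y_2x_2' .\tag{1}$$
It passes through $0$ in the direction $\partial_{x_1}$ exactly when $F$ satisfies the linear conditions
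$$F(0)=F'(0)=0,\qquad z''(0)=0.\tag{2}$$
The frames with $dx_1(e_1)>0$ form a bundle over the contractible space of pairs (point, direction of $e_1$). Trivialise this bundle and call its fibre $H$. A framed graph is then a pair $(F,h)$ of independent functions of $x_1$, where $h$ takes values in $H$.

**Lemma 2 (dragging).** *Let $c_s\colon[0,1]\to P$, $s\in[0,1]$, be a smooth family of paths lying over an open set $O\subset N$. There is a smooth family of contactomorphisms $\phi_{s,t}$, compactly supported in $O$, with $\phi_{s,0}=\mathrm{id}$ and $\phi_{s,t}(c_s(0))=c_s(t)$. If $c_s$ is constant, then $\phi_{s,t}=\mathrm{id}$.*

*Proof.* By homogeneity, finitely many contact vector fields $Y_i$, compactly supported in $O$, span $TP$ along all the paths. Write $\dot c_s(t)=\sum\lambda_i(s,t)Y_i$, taking the solution $\lambda$ of least norm. This solution is smooth, and it vanishes where $\dot c_s$ does. Integrate the vector field $\sum\lambda_i(s,t)Y_i$ in $t$. ∎

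**Lemma 3 (arcs).** *Let $p,q$ be frames with $\bar p\ne\bar q$.*

(a) *Every path in $P$ from $p$ to $q$ is homotopic, rel ends, to a framed arc.*

(b) *Framed arcs $a_0,a_1$ from $p$ to $q$ that are homotopic in $P$ rel ends are isotopic through framed arcs from $p$ to $q$.*

*Proof.* Put $O=N\setminus\{\bar p\}$. Dragging with support in $O$ fixes $p$.

(a) Take a short framed arc $a$ starting at $p$. Choose a path $c$ over $O$ from its end to $q$ such that the product $ac$ lies in the required class. Drag the end of $a$ along $c$. The resulting framed arc is homotopic to $ac$.

(b) First let the terminal end move freely. Shrink each arc along itself towards $p$, until both are small graphs $(F_0,h_0)$ and $(F_1,h_1)$ over $[0,\varepsilon]$. Interpolate linearly from $F_0$ to $F_1$, which preserves (2), and homotope $h_0$ to $h_1$ rel $0$. Altogether we obtain an isotopy $a_s$ from $a_0$ to $a_1$ through framed arcs starting at $p$.

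The terminal frames $a_s(1)$ form a loop at $q$. It lies over $O$ because the arcs are embedded. The square $(s,t)\mapsto a_s(t)$ shows that this loop is homotopic to $a_0^{-1}a_1$. So it is null-homotopic in $P$, and hence over $O$ by general position. Write the null-homotopy as a smooth family of paths $c_s$ from $a_s(1)$ to $q$, with $c_0$ and $c_1$ constant. Then $\phi_{s,1}(a_s)$, with $\phi$ from Lemma 2, is the required isotopy. ∎

**Lemma 4 (closing up).** *Let $a_s$ be an isotopy of framed arcs from $p$ to $q$, and $b_s$ one from $q$ to $p$. The loops $a_sb_s$ can be perturbed to an isotopy of framed knots $\widetilde K_s$. The perturbation is $C^0$-small, and it is $C^1$-small outside any given neighbourhood of $\{\bar p,\bar q\}$. If $a_ib_i$ is already a framed knot, where $i=0$ or $1$, then $\widetilde K_i$ is isotopic to it.*

*Proof.* *Removing intersections.* By compactness, the joints $\bar p,\bar q$ have an open neighbourhood $O$ in which $\bar a_s$ and $\bar b_s$ are graphs over opposite half-axes for all $s$. In $O$ they therefore meet only at the joints.

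Choose contact vector fields $Y_1,\dots,Y_d$, compactly supported away from the joints, that span $TN$ along the compact set $\bigcup_s\bar b_s\setminus O$. Let $\chi_\lambda$ be the time-one map of $\sum\lambda_iY_i$. For small $\lambda\in\mathbb R^d$, consider the solutions $(\lambda,s,t,t')$ of
$$\bar a_s(t)=\chi_\lambda(\bar b_s(t'))$$
other than the joints. They occur only near that compact set, where the derivative in $\lambda$ is onto. So they form a manifold of dimension $d+3-5<d$, and for almost every small $\lambda$ there are none. Replace $b_s$ by $\chi_\lambda(b_s)$ for such a $\lambda$.

*Smoothing the joints.* Near a joint, the loop is a continuous, piecewise smooth framed graph $(F,h)$ satisfying (2) on both sides. Let $\rho$ be a smooth function equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Replace $F$ by $\rho(x_1/\varepsilon)F$, recompute $y_1$ from (1), and smooth $h$ near $0$. By (2), this moves points by $O(\varepsilon)$, uniformly in $s$. The altered piece is still a graph, so for small $\varepsilon$ the loops remain embedded. They are now smooth.

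If $a_ib_i$ was a framed knot, both changes are realised by isotopies: use $\tau\lambda$ in place of $\lambda$, and then $1-\tau+\tau\rho$ in place of $\rho$, for $\tau\in[0,1]$. ∎

*Proof of Proposition 1.* Let $K_0,K_1$ be the knots. Cut $K_1$ into an arc $a_1$ from $p$ to $q$ and an arc $b_1$ from $q$ to $p$. Drag the frame of $K_0$ corresponding to $p$ along its track under the homotopy. Now $K_0$ and $K_1$ are homotopic as loops based at $p$.

Cut $K_0=a_0b_0$ at a second frame. Keeping $p$ fixed, drag this frame to $q$ along a path over $N\setminus\{\bar p\}$ homotopic to $a_0^{-1}a_1$. Now $a_0$ and $a_1$ are homotopic rel ends. The based class of $K_0$ has not changed, so $b_0$ and $b_1$ are also homotopic rel ends. Apply Lemma 3(b) to both pairs, and then Lemma 4. ∎

## 3. Proof of Theorem A

The twisted summand serves only to make framings irrelevant.

**Lemma 5.** *Let $X$ be a subcritical domain such that $c_1\colon\pi_2(X)\to\mathbb Z$ is onto. Attaching a 2-handle along any framed knot whose projection is null-homotopic in $X$ yields $X\natural S$, up to $\simeq$.*

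*Proof.* For $P=P(\partial X)$ we have the exact sequence
$$\pi_2(\partial X)\xrightarrow{\ \pm c_1\ }\pi_1U(2)=\mathbb Z\longrightarrow\pi_1(P)\longrightarrow\pi_1(\partial X)=\pi_1(X).$$
The first map is onto, because $\pi_2(\partial X)=\pi_2(X)$ and $TX|_{\partial X}=\mathbb C\oplus\xi$. So the last map is injective. All the knots in question are therefore null-homotopic in $P$, and they are mutually isotopic by Proposition 1. One of them yields $X\natural S$, namely the attaching knot of $S$ in the boundary of $X\natural B^6\simeq X$. Now apply (H2). ∎

*Proof of Theorem A.* The domain $W\natural W'\natural T$ consists of a 1-handlebody $V$ and some 2-handles. Denote the 1-handles coming from $W$ by $g_1,\dots,g_n$, and those coming from $W'$ by $g'_1,\dots,g'_{n'}$. Let $R,R',U\subset\partial V$ be the attaching links of the 2-handles of $W,W',T$.

Identify $\pi_1(W)$ and $\pi_1(W')$ with one group $G$. This gives a homomorphism from the free group
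$$\theta\colon\pi_1(\partial V)=\langle g,g'\rangle\longrightarrow G .$$
It kills $R$, $R'$ and $U$, and it is onto on each of $\langle g\rangle$ and $\langle g'\rangle$. Choose words $w_j\in\langle g\rangle$ and $w'_i\in\langle g'\rangle$ with
$$\theta(g'_jw_j)=1,\qquad\theta(g_iw'_i)=1 .$$

We represent $g'_jw_j$ by a framed knot $L'_j$ that crosses the belt sphere of $g'_j$ once, transversely, and misses the belt spheres of the other handles $g'_l$. Start with a short framed arc crossing that belt sphere transversely; it exists because a hypersurface is not everywhere tangent to $\xi$. The complement of the belt spheres of $g'_1,\dots,g'_{n'}$ is connected and has fundamental group $\langle g\rangle$. So Lemma 3(a), applied in this complement, gives a return arc that completes the class $g'_jw_j$. Close up by Lemma 4.

Symmetrically, represent $g_iw'_i$ by a framed knot $L_i$. Make all the knots disjoint by small generic contactomorphisms $\chi_\lambda$, as in Lemma 4. Define
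$$Z=V\cup\{\text{2-handles along }U,\ R,\ R',\ L,\ L'\}.$$

First attach only the handles along $U$, $R$ and $L'$, and call the result $X$. By (H1), $X$ is $W\natural T$ with the pairs $(g'_j,L'_j)$ attached one after another. Each pair cancels by (H3), so $X\simeq W\natural T$. Moreover, $\theta$ induces an isomorphism
$$\pi_1(X)=\langle g,g'\mid R,\ g'_jw_j\rangle=\langle g\mid R\rangle\longrightarrow G .$$
The remaining $n+m'=k$ knots, those of $L$ and $R'$, lie in $\ker\theta$. Hence they are null-homotopic in $X$. The summand $T$ supplies a sphere on which $c_1=1$. Both facts persist as further handles are attached, so $k$ applications of Lemma 5 give
$$Z\simeq W\,\natural\,T\,\natural\,kS .$$

The definition of $Z$ is symmetric in $W$ and $W'$, so also $Z\simeq W'\,\natural\,T\,\natural\,k'S$.

Finally, the Euler characteristic gives $m-n=b_2(W)-b_1(G)$, and likewise for $W'$. Hence
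$$k-k'=(m'-n')-(m-n)=b_2(W')-b_2(W)=b_2(M')-b_2(M).\qquad∎$$

## 4. Complement: omitting the twisted summand

It is remarked in [DGvK] that a more precise classification involving $c_1$ is possible, but none is formulated there. Our proof gives one. For a contact 5-manifold $M$, put $\Gamma(M)=\pi_1P(M)$. Let $\zeta\in\Gamma(M)$ be the central element given by the positive generator of $\pi_1U(2)$.

**Theorem B.** *Let $W,W'$ be subcritical domains with contact boundaries $M,M'$, and define $k,k'$ as in Theorem A. The following are equivalent.*

1. *There is an isomorphism $\Gamma(M)\to\Gamma(M')$ preserving $\zeta$.*
2. *$W\natural kS\simeq W'\natural k'S$.*
3. *$M\,\#\,l\,\partial S$ and $M'\,\#\,l'\,\partial S$ are contactomorphic for some $l,l'\ge0$.*

*Proof.* For a subcritical domain $X$, the splitting $TX|_{\partial X}=\mathbb C\oplus\xi$ and the five lemma identify $\Gamma(\partial X)$ with the fundamental group of the symplectic frame bundle of $TX$. For a 1-handlebody this group is $\pi_1(X)\times\langle\zeta\rangle$.

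The frame of $TX$ along an attaching knot $K$ differs from the constant frame of the 2-handle by the rotation of the radial and tangent vectors of the core disc. This is a loop in $SO(2)\subset SU(3)$, so it is null-homotopic in $U(3)$. By van Kampen's theorem, attaching the handle therefore kills exactly the normal closure of $[K]$ in $\Gamma$.

Since $c_1(S)=0$, the element $\zeta$ has infinite order in $\Gamma(\partial S)$. So the attaching knot of $S$ is trivial in $\Gamma(S^5)=\langle\zeta\rangle$. Hence adding a summand $S$ does not change $(\Gamma,\zeta)$, which proves $3\Rightarrow1$. The implication $2\Rightarrow3$ is clear.

By Proposition 1, it also follows that attaching a handle to $X$ along any framed knot that is trivial in $\Gamma(\partial X)$ yields $X\natural S$. To prove $1\Rightarrow2$, repeat §3 with this fact in place of Lemma 5, with $\Gamma$ in place of $\pi_1$, and without $T$. The words $w_j$ and $w_i'$ may now contain powers of $\zeta$. These are realised by twisting framings, since one full rotation of $(e_2,f_2)$ multiplies the class of a framed knot by $\zeta^{\pm1}$. The rest is unchanged. ∎
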